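# Many worlds without an inner product

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The quantum description of an observation has two ingredients. The first is linearity. If an observer in the state $\varphi$ examines a system in the state $\theta=\sum_i\theta_i$, the $\theta_i$ being eigenvectors for distinct values of the observed quantity, then $\theta\otimes\varphi$ evolves to

$$\sum_i\theta_i\otimes\varphi_i,\tag{1}$$

where $\varphi_i$ is a record of the $i$th value. The second is the inner product, which attaches the number $\|\theta_i\|^2$ to the $i$th term. The *probability postulate* declares this number to be the probability of the $i$th outcome. The many-worlds view accepts (1) as final, and must account for the observed statistics without such a declaration.

One way to do so uses only the principle that an eigenvector yields its eigenvalue with certainty. Repeat the observation infinitely often, and ask of the whole record whether its frequencies are the expected ones. If the state is a 1-eigenvector of this question, then no world with the wrong frequencies is present.

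There is an evident objection. The component with the wrong frequencies is a limit of nonzero vectors, and it vanishes because the limit is taken in the Hilbert norm. But the square of that norm is the very quantity whose significance was to be explained. Under another notion of convergence, other worlds would disappear. Does the argument merely return what was put into the topology? We shall show that it does not, provided that one space of states accommodates *two incompatible* observations.

Hartle [12] treated the frequency operator through finite repetitions. Farhi, Goldstone and Gutmann [9] and Gutmann [11] treated infinite repetitions in a nonseparable tensor product. Van Wesep [19], whose analysis is our starting point, showed in a separable Hilbert space that a state passes every test of randomness with certainty. Landsman [15] later recast the limit in $C^*$-algebraic terms, and Brits [4] considered nonidentical product states. The objection above has been pressed by Cassinello and Sánchez-Gómez [6] and by Caves and Schack [7]. Buniy, Hsu and Zee [5] and Frauchiger and Renner [10] add postulates of discreteness or robustness, which refer to the Hilbert metric. Masanes, Galley and Müller [16] derive the measurement postulates from the unitary part of the theory. All of these works assume the inner product. Aaronson [1] does not, but he considers only $p$-norms and requires that they be exactly preserved.

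Here the space of states is an arbitrary Hausdorff topological vector space, propositions are arbitrary continuous idempotents, and no operator is assumed to be an isometry. We prove the following, which to our knowledge is new.

- For identically prepared trials, if both the observation and the test of the preparation can be performed infinitely often, then the certain events are exactly those of Born measure 1 (Theorem 1). The theorem of [19] on repeated trials is the Hilbert-space case.
- Suppose two incompatible observations can each be performed on infinitely many two-level systems represented in a Banach space. Then every nonzero vector with infinitely many blank memory cells, however entangled otherwise, has exactly the certainties of some quantum state. One quantum state serves for all performable sequences of observations, adaptive and collective ones included (Theorem 4).
- If such a vector is completely specified by eigenvalue equations, it generates a subspace isomorphic to a Hilbert space. Under an equicontinuity hypothesis this holds with no norm, metric or convexity (Theorem 6). Theorem 7 is a version for finitely many systems.

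The Hilbert topology is thus a conclusion of the argument. In Section 7 we show that the second observation cannot be dispensed with, and return to the critique in [7].

Results of a general nature are called Propositions, and those particular to our argument Theorems. Standard facts are collected in the appendix.

## 2 Propositions without orthogonality

Throughout, $\mathsf V$ is a complex Hausdorff topological vector space. An *operator* is a continuous linear map of $\mathsf V$ into itself, and a *proposition* is an idempotent operator. A proposition is *certain* for the vectors that it fixes. This is the only interpretive rule we use.

Let $E=\langle E_n\mid n\in\omega\rangle$ be a sequence of commuting propositions, where $\omega=\{0,1,\dots\}$. Its possible records form the space ${}^\omega2$ of infinite binary sequences. For a finite binary sequence $\sigma$, let $I_\sigma$ be the set of records extending $\sigma$, and put

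$$E(I_\sigma)=\prod_{\sigma(n)=1}E_n\prod_{\sigma(n)=0}(1-E_n).$$

A *cylinder function* is a complex function $g$ on ${}^\omega2$ that depends only on the first $N$ coordinates, for some $N$. We set $g(E)=\sum_{|\sigma|=N}g(\sigma)E(I_\sigma)$.

**Definition 1.** $E$ is *performable* iff $I_\sigma\mapsto E(I_\sigma)$ extends to a homomorphism $X\mapsto E(X)$ from the Borel sets into a boolean algebra of commuting propositions, such that $X\mapsto E(X)\phi$ is countably additive for every $\phi\in\mathsf V$. $E$ is *stable* iff the operators $g(E)$, for cylinder functions $g$ with $|g|\le1$, are equicontinuous.

Performability says that questions about the completed record exist; it is the usual notion of a spectral measure [8]. Stability concerns finite records only. In a Hilbert space, commuting orthogonal projections have both properties.

**Proposition 1.** *Let $\nu$ be a countably additive $\mathsf V$-valued function on the Borel sets. A closed subspace that contains every $\nu(I_\sigma)$ contains every $\nu(X)$. In particular, two such functions that agree on the $I_\sigma$ are equal.*

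*Proof.* The sets $X$ for which $\nu(X)$ lies in the subspace include ${}^\omega2$ and are closed under complements and countable disjoint unions. Apply Dynkin's $\pi$–$\lambda$ theorem. For the last assertion, consider the difference and the subspace $\{0\}$. ∎

**Proposition 2.** *In a Banach space every performable sequence is stable.*

*Proof.* Let $\phi$ be a vector and $\eta$ a continuous functional. If $|g|\le1$, then $|\eta(g(E)\phi)|$ is at most the total variation of the complex measure $\eta(E(\cdot)\phi)$, which is finite. Apply the uniform boundedness principle twice. ∎

## 3 Probability

We begin with identically prepared trials. Let $P_n$ be the observation made on the $n$th system, and let $Q_n$ ask whether that system is in the prepared state. If $Q_n$ singles out one state of its system, then $Q_nP_nQ_n$ is a multiple of $Q_n$. Accordingly, let $P$ and $Q$ be sequences of commuting propositions such that

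$$P_mQ_n=Q_nP_m\quad(m\ne n),\qquad Q_nP_nQ_n=qQ_n,\qquad Q_n\psi=\psi\ne0,\tag{2}$$

where $q$ is a complex number other than 0 and 1. For orthogonal projections, the middle relation is Niestegge's algebraic characterization of a transition probability [18]. Here nothing in (2) makes $q$ real or relates it to a length.

For $0<q<1$, let $\mu_q$ be the product measure on ${}^\omega2$ that gives the value 1 the weight $q$ in each coordinate.

**Theorem 1.** *Suppose $P$ and $Q$ are performable and satisfy (2). Then $0<q<1$, and for every Borel set $X$,*

$$P(X)\psi=0\iff\mu_q(X)=0.$$

*Proof.* Let $Y_n$ be the set of records that equal 1 from the $n$th place on. Put $R_n=Q(Y_n)$ and $R=Q(\bigcup_nY_n)$. By countable additivity, for every $\phi$,

$$R_n\phi=\lim_NQ_nQ_{n+1}\cdots Q_N\phi,\qquad R\phi=\lim_nR_n\phi.$$

For a finite sequence $\tau$ with $i$ ones and $j$ zeros, put $w(\tau)=q^i(1-q)^j$. Let $|\sigma|=n$. The $Q_m$ with $m\ge n$ commute with $P(I_\sigma)$, and factors with distinct indices commute. Hence (2) gives

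$$R_nP(I_{\sigma\tau})\psi=w(\tau)\,P(I_\sigma)\psi,\tag{3}$$

where $\sigma\tau$ is the concatenation.

Take $n=0$. The line through $\psi$ is closed, so by Proposition 1, $R_0P(X)\psi=\nu(X)\psi$ for a complex measure $\nu$ with $\nu(I_\tau)=w(\tau)$. The total variation of $\nu$ is finite, and is at least $(|q|+|1-q|)^k$ for every $k$. Therefore $0<q<1$ and $\nu=\mu_q$. In particular, $P(X)\psi=0$ implies $\mu_q(X)=0$.

For general $n$, (3) and Proposition 1 give

$$R_nP(X)\psi=\sum_{|\sigma|=n}\frac{\mu_q(X\cap I_\sigma)}{\mu_q(I_\sigma)}\,P(I_\sigma)\psi.\tag{4}$$

By (3), $R_n$ fixes $P(I_\sigma)\psi$ whenever $n\ge|\sigma|$, so $R$ fixes it too. The fixed vectors of $R$ form a closed subspace, so by Proposition 1, $R$ fixes every $P(X)\psi$. Thus $P(X)\psi$ is the limit of (4) as $n\to\infty$, and it vanishes if $\mu_q(X)=0$. ∎

Let $L_q$ be the set of records in which the frequency of 1 tends to $q$. By the strong law of large numbers $\mu_q(L_q)=1$, so $P(L_q)\psi=\psi$. The same holds for every *test of randomness*, that is, every Borel set of $\mu_q$-measure 1. It also holds throughout the closed span of the vectors $P(Y)\psi$.

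To recover the result of [19], suppose the $P_n$ are orthogonal projections and $\|P(I_\sigma)\psi\|^2=\mu_q(I_\sigma)$. The closed span just mentioned is then $L^2(\mu_q)$, and we may take $Q_n$ to be integration over the $n$th coordinate.

## 4 Incompatible observations

Theorem 1 concerns one observation and one kind of state. We now show that two incompatible observations control all observations, on states that may be arbitrarily entangled.

Consider two-level systems, or *cells*, indexed by $\omega$. Let $\mathfrak A_n=M_2(\mathbb C)^{\otimes n}$ be the algebra of the first $n$ cells, and let $\mathfrak A=\bigcup_n\mathfrak A_n$. We suppose that $\mathfrak A$ acts unitally on $\mathsf V$ by operators. As yet $\mathfrak A$ has no norm and no adjoint. For $w\in M_2(\mathbb C)$, let $w_n$ be $w$ acting in cell $n$, and for a finite set $A$ of cells let $w_A=\prod_{n\in A}w_n$.

Fix rank-one idempotents $P,Q\in M_2(\mathbb C)$ with no common eigenvector, and put $q=\operatorname{tr}PQ$. The same letters will denote the sequences $\langle P_n\rangle$ and $\langle Q_n\rangle$. A cell $n$ is *blank* for $\phi$ iff $P_n\phi=0$, and $\phi$ is *ready* iff infinitely many cells are blank for it. The blank cells may be thought of as the unused memory of an observer who is to record infinitely many outcomes. If $\phi$ is ready, so is $a\phi$ for every $a\in\mathfrak A$.

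**Standing hypothesis (Theorems 2–6).** *The sequences $P$ and $Q$ are stable, and $\xi$ is a nonzero ready vector.*

In a Banach space it suffices, by Proposition 2, that $P$ and $Q$ be performable. When $\mathsf V$ is normed, $K$ denotes a common bound for the norms of $g(P)$ and $g(Q)$ with $|g|\le1$. The hypothesis does not make $\mathsf V$ a Hilbert space, or even locally convex. For example, take a $*$-representation of the cells with a nonzero ready vector, and let $\mathfrak A$ act by left multiplication on the Schatten class $S_p$, for any $0<p<\infty$.

**Theorem 2.** *We have $0<q<1$, and there is an inner product on $\mathbb C^2$, unique up to a factor, for which $P$ and $Q$ are selfadjoint.*

*Proof.* Choose a basis with $P|0\rangle=0$ and $P|1\rangle=|1\rangle$. Then

$$Q=\begin{pmatrix}1-q&b\\c&q\end{pmatrix},\qquad bc=q(1-q).$$

Since there is no common eigenvector, $bc\ne0$.

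Let $w=\alpha(1-Q)+\beta Q$ with $|\alpha|=|\beta|=1$. For a finite set $A$ of cells blank for $\xi$,

$$(1-P)_A\,w_A\,\xi=\bigl(\alpha q+\beta(1-q)\bigr)^{|A|}\xi.$$

By stability these vectors form a bounded set, so $|\alpha q+\beta(1-q)|\le1$. A suitable choice of $\alpha$ and $\beta$ gives $|q|+|1-q|\le1$, whence $0<q<1$.

Now rescale $|1\rangle$ so that $b=c=\sqrt{q(1-q)}$, and declare the basis orthonormal. Conversely, selfadjointness of $P$ makes the basis orthogonal, and that of $Q$ fixes the ratio of the two lengths. ∎

This inner product gives $\mathfrak A$ an adjoint and a $C^*$-norm $\|\cdot\|_*$. We must show that these have something to do with the topology of $\mathsf V$. Every unitary in $\mathfrak A$ is a product of simple gates, but that is of no use unless the number of factors is bounded.

Let $H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. A *layer* is either some $H_A$ or some $g(P)$ with $|g|\le1$. Put

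$$m=\left\lceil\frac{\pi}{8\sqrt{q(1-q)}}\right\rceil.$$

**Proposition 3.** *Each $H_A$ is a product of $2m+1$ operators of the form $g(P)$ or $g(Q)$ with $|g|=1$. Hence the layers are equicontinuous, and in the normed case have norm at most $K^{2m+1}$.*

*Proof.* Let $u$ be the real rotation through $\pi/(4m)$. The unitary $v=1+(e^{i\theta}-1)Q$ has off-diagonal entries of modulus $|e^{i\theta}-1|\sqrt{q(1-q)}$. Since $\sin(\pi/(4m))\le2\sqrt{q(1-q)}$, we may choose $\theta$ so that the entries of $v$ have the same moduli as those of $u$.

Then $u=tvt'$ for diagonal unitaries $t,t'$: match the phases in the first row and column, and orthogonality fixes the remaining entry. Now $H=u^m\operatorname{diag}(1,-1)$ is a product of $m$ copies of $v$ and $m+1$ diagonal unitaries. Take tensor powers over $A$. ∎

We next express an arbitrary matrix through a bounded number of layers. Nehoran, Slote and Yuen [17] recently showed that, given exponentially many ancillas, every unitary can be approximated with three queries to a diagonal phase oracle. Proposition 5 is a result of that kind, and its unary encoding is borrowed from that line of work. We need an exact identity involving our layers alone, and obtain it from Krivine's device for Grothendieck's inequality [14]. Probability enters only as a means of constructing a finite matrix.

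Let $\Lambda$ be a set with $N$ elements. For $x\in\Lambda$, define a unit vector on $\mathbb Z_2^\Lambda$ by

$$|r_x\rangle=2^{-N/2}\sum_z(-1)^{z_x}|z\rangle.$$

For a permutation $\tau$ of $\mathbb Z_2^\Lambda$, let $U_\tau|z\rangle=|\tau z\rangle$.

**Proposition 4.** *Let $(a_{yx})_{x,y\in\Lambda}$ be a complex matrix of operator norm at most 1. For some $\ell$ there are permutations $\tau_j$ and numbers $|w_j|\le1$, indexed by $j\in\mathbb Z_2^\ell$, such that for all $x,y$,*

$$2^{-\ell}\sum_jw_j\langle r_y|U_{\tau_j}|r_x\rangle=\frac{a_{yx}}8.$$

*Proof.* First let $b$ be a real matrix of norm at most 1. Put $c=\log(1+\sqrt2)$ and $\Gamma_{yx}=\sin(cb_{yx})$. The $k$th entrywise power of $b$ is a compression of $b^{\otimes k}$, so it has norm at most 1. The sine series therefore gives $\|\Gamma\|\le\sinh c=1$.

It follows that there are jointly Gaussian vectors $\gamma,\gamma'\in\mathbb R^\Lambda$, each standard, with $\mathbb E\,\gamma'_y\gamma_x=\Gamma_{yx}$. Define $z,z'\in\mathbb Z_2^\Lambda$ by $(-1)^{z_x}=\operatorname{sgn}\gamma_x$ and $(-1)^{z'_y}=\operatorname{sgn}\gamma'_y$. Each is uniformly distributed, so $2^N$ times their joint distribution is a doubly stochastic matrix $T$, with rows indexed by $z'$. By Sheppard's formula, and since $c<\pi/2$,

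$$\langle r_y|T|r_x\rangle=\frac2\pi\arcsin\Gamma_{yx}=\kappa b_{yx},\qquad\kappa=\frac{2c}\pi>\frac12.$$

By Birkhoff's theorem, $T$ is a convex combination of the $U_\tau$.

The entrywise real and imaginary parts of $a$ have norm at most 1. Applying the foregoing to each, we obtain nonzero numbers $c_1,\dots,c_k$ and permutations $\tau^1,\dots,\tau^k$ with

$$\frac{a_{yx}}8=\sum_{i=1}^kc_i\langle r_y|U_{\tau^i}|r_x\rangle,\qquad\sum_i|c_i|\le\frac2{8\kappa}<\frac12.$$

Choose $\ell$ with $2^\ell\ge2k$. Allot $n_i=\lceil2^\ell|c_i|\rceil$ of the indices $j$ to $\tau^i$, each with $w_j=2^\ell c_i/n_i$. This uses at most $2^{\ell-1}+k\le2^\ell$ indices. Give the others weight 0 and the identity permutation. ∎

**Proposition 5.** *Let $a\in\mathfrak A$ act on a finite set $A$ of cells, with $\|a\|_*\le1$. There is a number $n$ such that, for every set $B$ of $n$ cells disjoint from $A$,*

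$$a\,(1-P)_B=8W,$$

*where $W$ is a product of 23 layers.*

*Proof.* Call a map $|s\rangle|t\rangle\mapsto|s\rangle|t+h(s)\rangle$ an *addition*. Here $s$ and $t$ are the binary labels of two disjoint sets of cells, $h$ is any function, and the sum is mod 2. An addition is its own inverse. It is a product of three layers, namely multiplication by $(-1)^{t\cdot h(s)}$, preceded and followed by $H$ on the cells of $t$.

Apply Proposition 4 with $\Lambda=\mathbb Z_2^A$. Divide $B$ into registers $B_1$ and $B_2$, each with cells indexed by $\Lambda$, and a register $B_3$ of $\ell$ cells. Let $e_x\in\mathbb Z_2^\Lambda$ have its only 1 in place $x$, so that $H_{B_i}|e_x\rangle=|r_x\rangle$.

For $i=1,2$, let $J_i$ be a product of two additions that acts on $A$ and $B_i$ by

$$|x\rangle|0\rangle\mapsto|x\rangle|e_x\rangle\mapsto|0\rangle|e_x\rangle.$$

Let $G$ be a product of two additions that acts on $B_1,B_2,B_3$ by

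$$|z\rangle|0\rangle|j\rangle\mapsto|z\rangle|\tau_jz\rangle|j\rangle\mapsto|0\rangle|\tau_jz\rangle|j\rangle.$$

Let $D$ multiply by $w_j$ when $B_3$ holds $j$, and let $\Pi=(1-P)_B$. Put

$$W=\Pi\,J_2^*\,H_{B_2\cup B_3}\,D\,G\,H_{B_1\cup B_3}\,J_1\,\Pi.$$

This has $1+6+1+1+6+1+6+1=23$ layers. Listing the registers in the order $A,B_1,B_2,B_3$, we have

$$DGH_{B_1\cup B_3}J_1|x,0,0,0\rangle=2^{-\ell/2}\sum_jw_j\,|0\rangle|0\rangle\,U_{\tau_j}|r_x\rangle\,|j\rangle,$$

$$H_{B_2\cup B_3}J_2|y,0,0,0\rangle=2^{-\ell/2}\sum_j|0\rangle|0\rangle|r_y\rangle|j\rangle.$$

By Proposition 4, the inner product of the second vector with the first is $a_{yx}/8$. Since $W=\Pi W\Pi$ acts only on $A\cup B$, this proves the identity. ∎

**Theorem 3.** *For every neighborhood $U$ of 0 there is a neighborhood $U'$ of 0 such that $a\phi\in U$ whenever $\phi\in U'$ is ready and $\|a\|_*\le1$. If $\mathsf V$ is normed, then for all ready $\phi$ and all $a\in\mathfrak A$,*

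$$\|a\phi\|\le C\|a\|_*\|\phi\|,\qquad C=8K^{23(2m+1)}.$$

*Proof.* In Proposition 5, choose $B$ among the cells blank for $\phi$. Then $a\phi=8W\phi$. By Proposition 3, the products of 23 layers are equicontinuous, and in the normed case have norm at most $K^{23(2m+1)}$. ∎

## 5 Tests of randomness

A *quantum state* is a linear functional $\rho$ on $\mathfrak A$ with $\rho(1)=1$ and $\rho(a^*a)\ge0$. It is *compatible* with $\xi$ iff $\rho(a^*a)=0$ whenever $a\xi=0$. Thus a compatible state satisfies every eigenvalue equation in finitely many cells that $\xi$ satisfies.

A *sequence of observations* is a sequence $E$ of commuting selfadjoint idempotents in $\mathfrak A$. In the Heisenberg picture this covers any experiment that involves finitely many cells at each step and leaves its earlier records undisturbed. The steps may act jointly on many cells and may depend on earlier outcomes.

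The *Born measure* $\mu^E_\rho$ is the unit Borel measure with $\mu^E_\rho(I_\sigma)=\rho(E(I_\sigma))$. This is only a definition, and no probabilistic meaning is attached to it.

**Theorem 4.** *Suppose $\mathsf V$ is normed. There is a quantum state $\rho$, compatible with $\xi$, such that for every performable sequence of observations $E$ and every Borel set $X$,*

$$E(X)\xi=\xi\iff\mu_\rho^E(X)=1.$$

*Proof.* The closure $\mathsf M$ of $\mathfrak A\xi$ is separable, so there are continuous functionals $\eta_0,\eta_1,\dots$ on $\mathsf V$ that separate its points. By Theorem 3, each $a\mapsto\eta_k(a\xi)$ is bounded for $\|\cdot\|_*$. By Proposition 6 of the appendix,

$$\eta_k(a\xi)=\langle\zeta_k|\pi_k(a)v_k\rangle,$$

where $\pi_k$ is a $*$-representation on a Hilbert space and $\zeta_k$ is a cyclic vector for it. Since $\xi\ne0$, some $v_k$ is nonzero. Choose $c_k>0$ with $\sum_kc_k\|v_k\|^2=1$, and put

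$$\rho(a)=\sum_kc_k\langle v_k|\pi_k(a)v_k\rangle.$$

If $a\xi=0$, then $\langle\pi_k(b^*)\zeta_k|\pi_k(a)v_k\rangle=\eta_k(ba\xi)=0$ for all $b\in\mathfrak A$. By cyclicity, $\pi_k(a)v_k=0$. Hence $\rho$ is compatible with $\xi$.

Let $E$ be performable, and let $E^{(k)}(\cdot)$ be the spectral measure of the commuting orthogonal projections $\pi_k(E_n)$. For $b\in\mathfrak A$,

$$\eta_k(bE(X)\xi)=\langle\pi_k(b^*)\zeta_k|E^{(k)}(X)v_k\rangle,\tag{5}$$

$$\mu^E_\rho(X)=\sum_kc_k\|E^{(k)}(X)v_k\|^2.\tag{6}$$

Indeed, these hold for $X=I_\sigma$, and all four expressions are countably additive in $X$.

If $E(X)\xi=0$, then (5) and cyclicity give $E^{(k)}(X)v_k=0$ for every $k$, so $\mu_\rho^E(X)=0$ by (6). Conversely, if $\mu^E_\rho(X)=0$, then (6), and (5) with $b=1$, give $\eta_k(E(X)\xi)=0$ for every $k$. By Proposition 1, $E(X)\xi\in\mathsf M$, so $E(X)\xi=0$. Pass to complements. ∎

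The state $\rho$ need not be unique. What we know of it is that it is compatible with $\xi$, and this is enough to fix the statistics of a specified preparation.

Suppose, for example, that each even cell is fixed by the projection on a unit vector $u$, and that a performable sequence asks of each whether it is in the unit vector $v$. Every compatible state then gives the Born measure of independent trials, and the frequency of "yes" is certainly $|\langle v|u\rangle|^2$. Likewise, if disjoint pairs of cells satisfy the eigenvalue equations of a singlet, performable spin measurements certainly exhibit the quantum correlations. In general, $\xi$ certainly passes every test that all compatible states pass with Born measure 1.

## 6 The squared norm

We now drop the assumption that $\mathsf V$ is normed, and show that wherever the eigenvalue equations of $\xi$ determine the Born weights, those weights determine the topology.

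The set $\{a\in\mathfrak A_n\mid a\xi=0\}$ is a left ideal, so it equals $\mathfrak A_n(1-s_n)$ for a selfadjoint idempotent $s_n$. We have $s_n\xi=\xi$ and $0\ne s_{n+1}\le s_n$. A quantum state is compatible iff $\rho(s_n)=1$ for all $n$, so compatible states exist by weak\* compactness.

Call a selfadjoint $h\in\mathfrak A$ *determined* iff $\rho(h)$ has the same value $\lambda$ for all compatible $\rho$. In that case

$$\|s_nhs_n-\lambda s_n\|_*\to0.\tag{7}$$

Otherwise, for some $\epsilon>0$ and infinitely many $n$, an eigenvector of $s_n(h-\lambda)s_n$ would give a state $\rho_n$ with $\rho_n(s_n)=1$ and $|\rho_n(h)-\lambda|\ge\epsilon$. A weak\* cluster point of these would be compatible and would not have the value $\lambda$. (This is a form of excision [3].)

**Theorem 5.** *Let $\mathfrak M$ be a linear subspace of $\mathfrak A$ such that $a^*a$ is determined for every $a\in\mathfrak M$, and let $\rho$ be compatible with $\xi$. Then*

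$$\|a\xi\|_2=\rho(a^*a)^{1/2}$$

*is a well-defined inner-product norm on $\mathfrak M\xi$, and it induces the topology inherited from $\mathsf V$. If $\mathsf V$ is normed, then for $\phi\in\mathfrak M\xi$,*

$$C^{-1}\|\phi\|_2\le\frac{\|\phi\|}{\|\xi\|}\le C\|\phi\|_2.$$

*Proof.* Let $a\in\mathfrak M$ and $\lambda=\rho(a^*a)$. We have $a\xi=(as_n)\xi$, and $\|as_n\|_*\to\sqrt\lambda$ by (7). Given $U$, take $U'$ as in Theorem 3 and $t>0$ with $t\xi\in U'$. Then $a\xi\in U$ whenever $\sqrt\lambda<t$. In particular, $\lambda=0$ implies $a\xi=0$, and the converse holds by compatibility. So $\|\cdot\|_2$ is a well-defined norm, and its topology is at least as fine as that of $\mathsf V$.

Now suppose $\lambda>0$. By (7), for large $n$ the element $s_na^*as_n$ has an inverse $d_n$ in $s_n\mathfrak A_ns_n$, and $\|d_n\|_*\to1/\lambda$. Put $b_n=d_ns_na^*$. Then

$$b_na\xi=d_ns_na^*as_n\xi=\xi,\qquad\|b_n\|_*^2=\|b_nb_n^*\|_*=\|d_n\|_*.$$

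Take a neighborhood $U$ of 0 that omits $\xi$, and $U'$ as in Theorem 3. If $\lambda>1$, then $\|b_n\|_*\le1$ for large $n$. Since $a\xi$ is ready, it follows that $a\xi\notin U'$. Thus $U'\cap\mathfrak M\xi$ lies in the unit ball of $\|\cdot\|_2$, and the two topologies agree.

In the normed case, let $n\to\infty$ in $\|a\xi\|\le C\|as_n\|_*\|\xi\|$ and $\|\xi\|\le C\|b_n\|_*\|a\xi\|$. ∎

**Theorem 6.** *(a) Let $E$ be a performable sequence of observations to which all compatible states give the same Born measure $\mu$. Then $E(X)\xi=0$ iff $\mu(X)=0$. If $\mathsf V$ is normed,*

$$C^{-2}\mu(X)\le\frac{\|E(X)\xi\|^2}{\|\xi\|^2}\le C^2\mu(X).$$

*(b) Suppose $\mathsf V$ is complete and only one quantum state $\rho$ is compatible with $\xi$. Then the closure of $\mathfrak A\xi$ is linearly homeomorphic to the GNS Hilbert space of $\rho$, by a map that commutes with $\mathfrak A$. Every sequence of observations is performable on this subspace and satisfies (a).*

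*Proof.* For (a), apply Theorem 5 to the space of all $g(E)$, noting that $\rho(g(E)^*g(E))=\int|g|^2\,d\mu$. Cylinder functions are dense in $L^2(\mu)$. So $g\mapsto g(E)\xi$ extends to a linear homeomorphism $J$ of $L^2(\mu)$ onto a subspace of the completion of $\mathsf V$, with the same bounds in the normed case. The countably additive functions $X\mapsto J(1_X)$ and $X\mapsto E(X)\xi$ agree on the $I_\sigma$, hence everywhere.

For (b), apply Theorem 5 with $\mathfrak M=\mathfrak A$, extend to the completions, and transport the Hilbert-space spectral measures. ∎

The square in (a) has not been assumed anywhere. It is forced even for finitely many cells, with no blank memory, as we now show. The random signs in the proof are familiar from state synthesis [13], and from the classical fact that the Walsh system is an unconditional basis of $L^p$ only for $p=2$.

**Theorem 7.** *Let $P,Q$ be rank-one orthogonal projections on $\mathbb C^2$ with $q=\operatorname{tr}PQ\in(0,1)$, and let $\|\cdot\|_2$ be the Hilbert norm of $(\mathbb C^2)^{\otimes N}$. Let $\|\cdot\|$ be any norm on this space for which all $g(P)$ and $g(Q)$ with $|g|\le1$ have norm at most $K$. Then for all nonzero $\phi,\psi$,*

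$$\frac{\|\phi\|}{\|\psi\|}\le3K^{8m+9}\,\frac{\|\phi\|_2}{\|\psi\|_2}.$$

*Proof.* Write $H$ for $H^{\otimes N}$ and $e$ for $|0\cdots0\rangle$. Let $\chi$ be any vector and $D$ a diagonal matrix of random signs. By Khintchine's inequality, each coordinate of $HD\chi$ has mean modulus at least $2^{-N/2}\|\chi\|_2/\sqrt3$. Fix $D$ for which the sum of the moduli is at least its mean, and let the diagonal unitary $D'$ remove the phases of these coordinates. Then $W=HD'HD$ satisfies

$$\langle e|W\chi\rangle\ge\|\chi\|_2/\sqrt3.$$

By Proposition 3, $W$ and $W^*$ have norm at most $K^{4m+4}$.

First take $\chi=\psi$. Applying the diagonal layer $|e\rangle\langle e|$ to $W\psi$ gives

$$\|\psi\|_2\|e\|\le\sqrt3K^{4m+5}\|\psi\|.$$

Next take $\chi$ such that $\langle\chi|\cdot\rangle$ has dual norm 1 and $\langle\chi|\phi\rangle=\|\phi\|$. Then $\|\chi\|_2\le\sqrt3\,|\langle\chi|W^*e\rangle|\le\sqrt3K^{4m+4}\|e\|$, so

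$$\|\phi\|\le\sqrt3K^{4m+4}\|e\|\,\|\phi\|_2.$$

Combine the two estimates. ∎

Let $\psi$ be fixed by every $Q_n$, and let $X$ be the event that the frequency in $N$ trials differs from $q$ by at least $\delta$. Theorem 7 and Hoeffding's inequality give

$$\|P(X)\psi\|\le3\sqrt2\,K^{8m+9}e^{-\delta^2N}\|\psi\|.$$

A norm can therefore keep the deviant worlds appreciable only if $K$ grows exponentially with $N$.

## 7 A critique revisited

Caves and Schack [7] argue that the finite-copy theory does not determine the infinite-copy frequency operator, since other measures on records define other operators with other eigenvalues. They recover uniqueness by assuming that frequencies are noncontextual, which returns the matter to Gleason's theorem.

For a single observation, this freedom is real. Take any $r\ne q$ in $(0,1)$, and let $\mathsf V=L^2(\mu_r)$ and $\psi=1$. Let $P_n$ be multiplication by the $n$th coordinate, and let $Q_n$ be integration over that coordinate with weights $1-q$ and $q$. Then (2) holds, the $Q_n$ are uniformly bounded, and $P$ is performable and stable. Yet the frequency is certainly $r$. The choice $r=1/2$ amounts to counting branches equally.

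What fails is the second observation. In this example

$$\|Q_0\cdots Q_{N-1}\|=\left(\frac{q^2}r+\frac{(1-q)^2}{1-r}\right)^{N/2}\to\infty,$$

so $Q$ is not performable. The question whether all the systems were prepared as intended has no operator. Theorem 1 shows that every alternative to the Born frequencies fails in this way, in every Hausdorff topological vector space.

One may regard the requirement that a single space serve for both $P$ and $Q$ as a kind of noncontextuality. It involves just two observations on each two-level system, however, and it assigns no numbers to their outcomes. Gleason's theorem, by contrast, assumes an inner product, dimension at least three, and an additive assignment of numbers in every basis.

Some link between $\mathsf V$ and the topology of $\mathbb C$ is also necessary. Let $q$ and $r$ be distinct transcendental numbers in $(0,1)$. By the axiom of choice, there is a field automorphism $\alpha$ of $\mathbb C$ with $\alpha(q)=r$. Take the ordinary Hilbert-space model of (2) with parameter $r$, and redefine the product of a scalar $\lambda$ and a vector $\phi$ to be $\alpha(\lambda)\phi$. Both spectral measures remain linear and countably additive, and (2) now holds with parameter $q$, but the frequency is still $r$. The only hypothesis of Theorem 1 that has been lost is the continuity of scalar multiplication.

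Our results have limits. We have assumed linearity, and the rule that an eigenvector yields its eigenvalue with certainty even for questions about an infinite record. Caves and Schack also dispute that rule, and they deny that limiting frequencies bear on a single trial. Adlam and Barandes [2] raise broader objections to probability in many worlds. Our theorems do not settle these interpretive questions, and we do not know whether the blank cells can be omitted from Theorems 3–6. What the theorems remove is the dependence of the argument on a prior choice of the Hilbert norm.

## Appendix

A family of operators is *equicontinuous* iff for each neighborhood $U$ of 0 there is a neighborhood of 0 that every member maps into $U$. In a normed space this means that the family is bounded in norm. Products of a fixed number of members again form an equicontinuous family, and such a family maps each vector to a bounded set.

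In a Hausdorff topological vector space, finite-dimensional subspaces are closed and carry their usual topology. Every such space has a Hausdorff completion, and linear homeomorphisms extend to completions.

*Sheppard's formula* states that jointly Gaussian standard real variables with correlation $t$ satisfy $\mathbb E(\operatorname{sgn}\gamma\operatorname{sgn}\gamma')=(2/\pi)\arcsin t$.

*Birkhoff's theorem* states that every doubly stochastic matrix is a convex combination of permutation matrices.

We use *Khintchine's inequality* in the form $\mathbb E|\sum_x\epsilon_xc_x|\ge\|c\|_2/\sqrt3$, for independent fair signs $\epsilon_x$ and complex $c_x$. It follows from Hölder's inequality and $\mathbb E|\sum_x\epsilon_xc_x|^4\le3\|c\|_2^4$.

Quantum states on $\mathfrak A$ extend to states of its $C^*$-completion and form a weak\* compact set. The *GNS space* of $\rho$ is the Hilbert space obtained from $\mathfrak A$ with the form $\rho(a^*b)$, on which $\mathfrak A$ acts by left multiplication.

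**Proposition 6.** *Every linear functional on $\mathfrak A$ that is bounded for $\|\cdot\|_*$ has the form $a\mapsto\langle\zeta|\pi(a)v\rangle$, where $\pi$ is a $*$-representation on a Hilbert space in which $\pi(\mathfrak A)\zeta$ is dense.*

*Proof.* A bounded functional on a $C^*$-algebra is a linear combination of four states. The direct sum of their GNS representations gives the stated form, apart from density. The closure of $\pi(\mathfrak A)\zeta$ is a reducing subspace. Restrict $\pi$ to it, and replace $v$ by its orthogonal projection onto it. ∎

## References

[1] S. Aaronson. Is quantum mechanics an island in theoryspace? arXiv:quant-ph/0401062, 2004.

[2] E. Adlam and J. A. Barandes. Against many worlds. arXiv:2607.17086, 2026.

[3] C. A. Akemann, J. Anderson, and G. K. Pedersen. Excising states of $C^*$-algebras. *Canadian Journal of Mathematics*, 38:1239–1260, 1986.

[4] L. Brits. Born's rule from quantum frequentism. arXiv:1903.12027, 2019.

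[5] R. V. Buniy, S. D. H. Hsu, and A. Zee. Discreteness and the origin of probability in quantum mechanics. *Physics Letters B*, 640:219–223, 2006.

[6] A. Cassinello and J. L. Sánchez-Gómez. On the probabilistic postulate of quantum mechanics. *Foundations of Physics*, 26:1357–1374, 1996.

[7] C. M. Caves and R. Schack. Properties of the frequency operator do not imply the quantum probability postulate. *Annals of Physics*, 315:123–146, 2005.

[8] N. Dunford and J. T. Schwartz. *Linear Operators, Part III: Spectral Operators*. Wiley, 1971.

[9] E. Farhi, J. Goldstone, and S. Gutmann. How probability arises in quantum mechanics. *Annals of Physics*, 192:368–382, 1989.

[10] D. Frauchiger and R. Renner. A non-probabilistic substitute for the Born rule. arXiv:1710.05033, 2017.

[11] S. Gutmann. Using classical probability to guarantee properties of infinite quantum sequences. *Physical Review A*, 52:3560–3562, 1995.

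[12] J. B. Hartle. Quantum mechanics of individual systems. *American Journal of Physics*, 36:704, 1968.

[13] S. Irani, A. Natarajan, C. Nirkhe, S. Rao, and H. Yuen. Quantum search-to-decision reductions and the state synthesis problem. In *37th Computational Complexity Conference*, 2022.

[14] J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sphères. *Advances in Mathematics*, 31:16–30, 1979.

[15] N. P. Landsman. Macroscopic observables and the Born rule. arXiv:0804.4849, 2008.

[16] L. Masanes, T. D. Galley, and M. P. Müller. The measurement postulates of quantum mechanics are operationally redundant. *Nature Communications*, 10:1361, 2019.

[17] B. Nehoran, J. Slote, and H. Yuen. All unitaries have constant depth quantum circuits. arXiv:2609.40351, 2026.

[18] G. Niestegge. Quantum probability's algebraic origin. arXiv:2009.08489, 2020.

[19] R. A. Van Wesep. Many worlds and the appearance of probability in quantum mechanics. *Annals of Physics*, 321:2438–2452, 2006. Preprint on arXiv, June 2005.
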